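\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbf W}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Im}{\mathrm{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mot}[thm]{Motto}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

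\begin{document}
\title[Rank two local systems that do not lift]{Rank two local systems that do not lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mod $p$ local system of rank two on a variety lifts modulo $p^2$ on a dense open subset. It also lifts to characteristic zero, on a cover of prime-to-$p$ degree of such a subset. We show that the cover cannot be dispensed with. For every odd prime power $q\geq 5$, there is a rank two $\F_q$-local system on a surface over $\Q$ that lifts to characteristic zero on no dense open subset. The bound on $q$ is sharp. For all but finitely many $q$, even or odd, there are such local systems on complex varieties.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction.}

\noindent Let $k=\F_q$ be a finite field, with $q=p^f$. Let $X$ be a smooth connected variety over a field of characteristic zero, and let
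\[\overline\rho:\pi_1(X)\longrightarrow \GL_2(k)\]
be a continuous representation. This paper answers the following question.\\

\noindent (Q): Does $\overline\rho$ lift to characteristic zero, on some dense open subset of $X$?\\

\noindent In Galois-theoretic terms, (Q) asks for a finitely ramified lift of a two-dimensional representation of the absolute Galois group of the function field of $X$. It is the Zariski-local form, in rank two and infinite depth, of the lifting question studied by De Clercq and Florence in \cite{DCF}.

Several results point to a positive answer. By an argument of Khare and Serre that rests on Kummer theory, \textit{reducible} two-dimensional representations lift to $\W(k)$, over every field \cite{Kh}. It follows that (Q) has a positive answer after a cover of prime-to-$p$ degree, and that its analogue modulo $p^2$ has a positive answer with no cover at all \cite{DCF}. Over number fields, finitely ramified lifts were built by Ramakrishna \cite{Ra} under some assumptions, and the preprint \cite{GF} obtains them for all representations of all global fields. For a complex curve, one removes a point and gets a free group.

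The negative results we know of leave (Q) untouched. Those of Merkurjev and Scavia \cite{MS} are obstructions modulo $p^2$, so they need rank at least three. Varieties with finite fundamental group carry non-liftable local systems (see \cite{Lu}, and the discussion in \cite{Wi}), but that argument breaks down as soon as a divisor may be removed.

The answer to (Q) is nevertheless negative, whatever the ramification of the ring of coefficients.

\begin{thmA}
Let $q\geq 5$ be odd. There is a smooth projective surface $X$ over $\Q$, and a representation $\pi_1(X)\to\GL_2(\F_q)$, that lifts to characteristic zero on no dense open subset of $X$, nor of $X_\R$.
\end{thmA}

\noindent The reduction $\GL_2(\Z_3)\to\GL_2(\F_3)$ has a section. Among odd $q$, question (Q) thus has a positive answer for all $X$ exactly when $q=3$.

The obstruction behind Theorem A is arithmetic. For larger $q$ there is a geometric one, which also covers $p=2$.

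\begin{thmB}
Let $V$ be a faithful complex representation of $G:=\SL_2(\F_q)$, and let $X$ be the quotient by $G$ of the open subset of $V$ where $G$ acts freely. Assume that $f\geq 7$, or that $q$ exceeds some absolute constant. Then the tautological representation $\pi_1(X)\to G$ lifts to characteristic zero on no dense open subset of $X$.
\end{thmB}

\noindent We do not treat Galois representations ramified along infinitely many divisors. In particular, we do not decide whether a two-dimensional mod $p$ Galois representation always lifts modulo $p^3$; see Remark \ref{RemOpen}.\\

\noindent The proofs are arranged as follows.

\begin{itemize}
\item Section \ref{SecCompress} shows that, for the torsors in Theorems A and B, a lift cannot come from a curve.
\item By a theorem of Corlette and Simpson, completed by Loray, Pereira and Touzet, a lift then has a period map to a product of upper half-planes. This is recalled in section \ref{SecCS}.
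\item In section \ref{SecReal}, the period map is shown to be incompatible with a real point at which complex conjugation acts trivially. This gives Theorem A. The obstruction is a geometric relative of Calegari's theorem on even Galois representations \cite{Ca}, which we do not use.
\item Section \ref{SecAS} deduces from the Ax--Schanuel theorem that the coordinates of the period map are in general position.
\item Section \ref{SecBarrier} bounds the rank of the period map on an open subset of a projective space, by the maximum principle. The use of singular potentials for such estimates goes back to Hwang and To \cite{HT}. At cusps we follow Bakker and Tsimerman \cite{BT1}.
\item Section \ref{SecGeneric} compares this bound with lower bounds on essential dimension. This gives Theorem B.
\end{itemize}

\section{Notation, conventions.}

\noindent Varieties are irreducible and quasi-projective. If $\rho$ is a representation with values in $\GL_2$, then $P\rho$ is the induced representation with values in $\PGL_2$.

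\subsection{Lifts.}\hfill\\
Denote by $\overline\Z_p$ the ring of integers of $\overline\Q_p$, and by $\mathfrak m$ its maximal ideal. Fix an embedding of $k$ in $\overline\Z_p/\mathfrak m$, and an isomorphism of fields $\overline\Q_p\simeq\C$. A \textit{lift} of $\overline\rho$ on a dense open subset $U\subset X$ is a continuous representation
\[\rho:\pi_1(U)\longrightarrow\GL_2(\overline\Z_p),\]
whose reduction modulo $\mathfrak m$ is the restriction of $\overline\rho$.

\subsection{Complex varieties.}\hfill\\
If $U$ is a smooth complex variety, $\pi(U)$ is its topological fundamental group and $\tilde U$ is its universal cover. We regard a lift on $U$ as a complex representation of $\pi(U)$. Shrinking $U$ does not change its image.

The upper half-plane $\HH$ carries the metric $|dz|/\Im(z)$. For $\xi\in\HH$, a \textit{disc coordinate at $\xi$} is a biholomorphism $\zeta$ from $\HH$ to the unit disc $\mathbb D$, with $\zeta(\xi)=0$. On open subsets of $\C$, we write $\nabla$ for the gradient and $\Delta$ for the Laplacian, in the sense of distributions. If $z$ is holomorphic with values in $\HH$, then
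\begin{equation}\label{EqLap}
\Delta(-\log\Im(z))=\Delta(-\log(1-|\zeta(z)|^2))=\frac{|z'|^2}{\Im(z)^2}.
\end{equation}

\section{Compressing a lift.}\label{SecCompress}

\noindent In this section, $U$ is a smooth complex variety.

\begin{defi}
A homomorphism $\pi(U)\to\PGL_2(\C)$ comes from dimension $e$, if there is a dominant rational map $U\dashrightarrow Z$, with $\dim(Z)\leq e$, such that the homomorphism has finite image on the connected components of a general fibre. For $e=1$, say that it comes from a curve.
\end{defi}

\noindent For instance, a homomorphism that factors through an orbicurve comes from a curve.

\begin{lem}\label{LemCompress}
Let $G$ be either $\GL_2(k)$ with $q\geq5$, or $\SL_2(k)$ with $q\geq7$. Denote by $\overline G$ its image in $\PGL_2(k)$. Let $Y\to U$ be a connected $G$-torsor, and let $\rho$ be a lift of the corresponding representation. The following holds.
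\begin{enumerate}
\item The image of $P\rho$ is Zariski dense in $\PGL_2(\C)$.
\item If $P\rho$ comes from dimension $e$, there is a $G$-equivariant dominant rational map $Y\dashrightarrow Z'$, where $Z'$ is a variety of dimension $\leq e$, on which $G$ acts through a faithful action of $\overline G$.
\item If every curve dominated by $Y$ is rational, then $P\rho$ does not come from a curve.
\end{enumerate}
\end{lem}

\begin{dem}
A scalar matrix has scalar reduction, so $\overline G$ is a quotient of the image $\Gamma$ of $P\rho$. A subgroup of $\PGL_2(\C)$ that is not Zariski dense is solvable, or isomorphic to $A_5$. As $\overline G$ is not solvable and has order $>60$, this proves (1). It also shows that $\overline G$ does not embed in $\PGL_2(\C)$.

For (2), use Stein factorisation and shrink $U$ and $Z$, so that $U\to Z$ is a topological fibration with connected fibres, over a smooth base. The fundamental group of a fibre maps to a finite normal subgroup of $\Gamma$, which is trivial by (1). The surjection $\pi(U)\to\overline G$ therefore factors through $\pi(Z)$. Take for $Z'$ the corresponding $\overline G$-cover of $Z$.

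In the situation of (3), item (2) with $e=1$ would give a faithful action of $\overline G$ on a point or on $\P^1$. There is none.
\end{dem}

\begin{lem}\label{LemTwist}
Let $\rho:\pi(U)\to\GL_2(\C)$ be a representation. After shrinking $U$, some twist of $\rho$ by a character has values in $\SL_2(\C)$.
\end{lem}

\begin{dem}
We need a square root of $\det(\rho)$. The group $H_1(U,\Z)$ is finitely generated and $\C^\times$ is divisible, so $\det(\rho)$ is the product of a square and of a character $\chi$ of finite order $m$. By Kummer theory, after shrinking $U$, the character $\chi$ is the monodromy of $u^{1/m}$, for a unit $u$. It is the square of the monodromy of $u^{1/2m}$.
\end{dem}

\section{Rank two local systems: recollections.}\label{SecCS}

\subsection{The theorem of Corlette and Simpson.}

\begin{thm}\label{ThmCS}
Let $U$ be a smooth complex variety. Let $\rho:\pi(U)\to\SL_2(\C)$ be a representation with Zariski dense image, such that $P\rho$ does not come from a curve. The following holds.
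\begin{enumerate}
\item For every morphism $C\to U$ from a smooth curve, the monodromy of $P\rho$ around each puncture of $C$ is unipotent, or of finite order.
\item The traces of $\rho$ are algebraic integers.
\item Either the image of $\rho$ has compact closure, or, after conjugation, $\rho$ has values in $\SL_2(\R)$ and there is a non-constant $\rho$-equivariant holomorphic map $\tilde U\to\HH$.
\end{enumerate}
\end{thm}

\noindent Item (1) is \cite{LPT}, Theorem A. Given (1), Theorems 1 and 2 of \cite{CS} show that $\rho$ is integral, and comes from a tautological representation on a polydisk Shimura stack. This gives (2) and (3).

\subsection{Period data.}\label{SecData}\hfill\\
Let $\rho$ be as in Theorem \ref{ThmCS}. Denote by $\Gamma$ the image of $P\rho$. For $u,u'\in\Gamma$, the numbers
\[\beta(u):=4-\tr(u)^2\quad\mbox{ and }\quad\kappa(u,u'):=\tr(uu'u^{-1}u'^{-1})-2\]
do not depend on the choice of representatives in $\SL_2(\C)$. Let $F$ be the number field generated by the $\beta(u)$'s, and set $n:=[F:\Q]$.

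We use the following standard facts (see \cite{MR}, chapters 3 and 5). The subgroup generated by squares in the image of $\rho$ has traces in $F$, and spans a quaternion algebra $B$ over $F$. Its $\mathcal O_F$-span is an order, normalised by $\Gamma$. In particular $\beta(u)$ and $\kappa(u,u')$ belong to $\mathcal O_F$, and $\Gamma$ lies in an arithmetic subgroup of the $\Q$-simple group
\[\mathbf H:=\mathrm{Res}_{F/\Q}(\PGL_1(B)).\]

The assumptions of Theorem \ref{ThmCS} are stable under automorphisms of the field $\C$. Item (3), applied to all conjugates of $\rho$, shows that $F$ is totally real, and justifies the next definition.

\begin{defi}
Denote by $S$ the set of embeddings $\sigma:F\to\R$ that split $B$. For $\sigma\in S$, regard $\sigma(\Gamma)$ as a subgroup of $\PSL_2(\R)$, and denote by
\[z_\sigma:\tilde U\longrightarrow\HH\]
the equivariant map of item (3). The period map is $z:=(z_\sigma):\tilde U\to\HH^S$. Its generic rank is denoted by $d$.
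\end{defi}

\noindent The group $\Gamma$ is infinite and discrete in $\mathbf H(\R)$. Thus $S$ is not empty, and $\Gamma$ acts on $\HH^S$ with finite stabilisers.

\begin{lem}\label{LemDimd}
The homomorphism $P\rho$ comes from dimension $d$.
\end{lem}

\begin{dem}
Let $\Lambda\supset\Gamma$ be an arithmetic subgroup of $\mathbf H(\Q)$ that preserves $\HH^S$. By Borel's theorem \cite{Bo}, the holomorphic map $U\to\Lambda\backslash\HH^S$ is algebraic on a finite \'etale cover of $U$, hence algebraic. Its image has dimension $d$. On a connected component of a fibre, the monodromy fixes a point of $\HH^S$, so it is finite.
\end{dem}

\subsection{Behaviour along a divisor.}

\begin{lem}\label{LemLocal}
Denote by $t$ the first coordinate on $\mathbb D^m$. Let $z$ be a multivalued holomorphic map from $\mathbb D^m-\{t=0\}$ to $\HH$, with monodromy $u\in\PSL_2(\R)$ along a positive loop.
\begin{enumerate}
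\item If $u$ is the translation by $w\neq0$, then $w>0$, and $z-\frac w{2\pi i}\log(t)$ extends holomorphically to $\mathbb D^m$.
\item Assume that $u$ has finite order. Let $\zeta$ be a disc coordinate at a fixed point of $u$, so that $u$ multiplies $\zeta$ by $e^{2\pi i\alpha}$, with $0\leq\alpha<1$. Then $t^{-\alpha}\zeta(z)$ extends holomorphically to $\mathbb D^m$. Near $0$, the values of $z$ stay in a compact subset of $\HH$.
\end{enumerate}
\end{lem}

\begin{dem}
In (1), the function $\exp(2\pi iz/|w|)$ is single-valued, bounded, and has no zero. It is thus the product of $t^\nu$, with $\nu\geq0$, by a unit on $\mathbb D^m$. Its winding number is $\nu=w/|w|$, whence $\nu=1$.

In (2), the function $t^{-\alpha}\zeta(z)$ is single-valued and bounded by $|t|^{-\alpha}$, so it extends. If $\alpha>0$, then $\zeta(z)$ tends to $0$. If $\alpha=0$, the extension has values in $\mathbb D$ by the maximum principle.
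\end{dem}

\section{Complex conjugation.}\label{SecReal}

\begin{mot}
A rank two local system that does not come from a curve is odd at all real points.
\end{mot}

\begin{prop}\label{PropOdd}
Let $U$ be a smooth geometrically connected variety over $\R$, and let $x\in U(\R)$. Denote by $c$ the involution of $\pi:=\pi_1(U(\C),x)$ induced by complex conjugation. Let $\rho:\pi\to\SL_2(\C)$ be as in Theorem \ref{ThmCS}. Then
\[P\rho\circ c\neq P\rho.\]
\end{prop}

\begin{dem}
Assume that $P\rho\circ c=P\rho$, and pick $\sigma\in S$. Complex conjugation lifts to an antiholomorphic involution $\tilde c$ of $\tilde U$, fixing the base point, such that $\tilde c\gamma=c(\gamma)\tilde c$ for all $\gamma\in\pi$. Set
\[z_+:=z_\sigma\quad\mbox{ and }\quad z_-:=\overline{z_\sigma\circ\tilde c}.\]
These are holomorphic maps, to the upper and to the lower half-plane respectively. By assumption, they are equivariant for the \textit{same} homomorphism $\pi\to\PSL_2(\R)$. Hence
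\[\phi:=\log\frac{|z_+-z_-|^2}{\Im(z_+)\,|\Im(z_-)|}\]
descends to a smooth function on $U(\C)$.

Choose a smooth curve $C\subset U_\C$, along which $z_+$ is not constant. By (\ref{EqLap}), the restriction of $\phi$ to $C$ is subharmonic, and is not harmonic.

Consider a puncture of $C$. Suppose that its monodromy is conjugate to the translation by some $w\neq0$. Lemma \ref{LemLocal}, applied to $z_+$, gives $w>0$. Applied to $-z_-$, it gives $w<0$. The monodromy therefore has finite order. By the same lemma, $z_+$ and $z_-$ stay in compact subsets of their half-planes, so $\phi$ is bounded near the puncture.

Thus $\phi$ extends to a subharmonic function on the smooth compactification of $C$. Such a function is constant, a contradiction.
\end{dem}

\subsection{Proof of Theorem A.}\hfill\\
Set $G:=\GL_2(k)$. We use the construction of Godeaux and Serre \cite{Se}, with a marked point. Let $W$ be a representation of $G$ over $\Q$, such that $G$ acts freely on $\P(W)$ outside a closed subset of codimension $\geq3$. A sum of copies of the regular representation will do. Choose a rational point $y$ in the free locus. Cut the projective variety $\P(W)/G$ by general hypersurfaces of large degree through the image of $y$, down to a surface $X$. By Bertini's theorem, $X$ is smooth and avoids the non-free locus.

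The preimage $Y\subset\P(W)$ of $X$ is a smooth complete intersection surface, so $Y_\C$ is connected and simply connected. In particular, every curve dominated by $Y_\C$ is rational. Denote by $\overline\rho:\pi_1(X)\to G$ the representation given by the $G$-torsor $Y\to X$.

Assume that $\overline\rho$ has a lift $\rho$ on a dense open subset $U\subset X_\R$. By Lemma \ref{LemTwist}, a twist of $\rho$ has values in $\SL_2(\C)$ on a dense open subset of $U_\C$. Intersecting that subset with its conjugate, we may assume that it is $U_\C$. By Lemma \ref{LemCompress}, the twist satisfies the assumptions of Theorem \ref{ThmCS}.

Since $Y$ is smooth and has a rational point, $Y(\R)$ is Zariski dense in $Y$. Hence some point $x\in U(\R)$ lifts to $Y(\R)$. It defines an element $c_x\in\pi_1(U)$ of order two, with $\overline\rho(c_x)=1$. As $p$ is odd, $(1-\rho(c_x))/2$ is an idempotent with entries in $\mathfrak m$, so that $\rho(c_x)=1$. Conjugation by $c_x$ induces $c$ on $\pi_1(U(\C),x)$. Therefore $P\rho\circ c=P\rho$, which contradicts Proposition \ref{PropOdd}.\hfill$\square$

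\section{General position of periods.}\label{SecAS}

\noindent Keep the notation of section \ref{SecData}. We need the following result.

\begin{thm}(Ax--Schanuel; \cite{BT2}, Theorem 1.1.)\label{ThmAS}\\
Consider a polarised integral variation of Hodge structure on a smooth complex variety $U$. Let $\mathcal D$ be its weak Mumford--Tate domain, with compact dual $\check{\mathcal D}$, and let $\mathcal G\subset U\times\mathcal D$ be the graph of the multivalued period map. Let $Z\subset U\times\check{\mathcal D}$ be an algebraic subvariety. Let $E$ be an irreducible analytic component of $Z\cap\mathcal G$, whose codimension in $\mathcal G$ is smaller than the codimension of $Z$ in $U\times\check{\mathcal D}$. Then the projection of $E$ to $U$ lies in a proper weak Mumford--Tate subvariety.
\end{thm}

\noindent Here a weak Mumford--Tate subvariety is a component of the locus where the period lies in an orbit $\mathbf M(\R)h$, for some $h\in\mathcal D$, and some normal $\Q$-subgroup $\mathbf M$ of the Mumford--Tate group of $h$.

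\begin{lem}\label{LemGenPos}
For every subset $I\subset S$ of cardinality $d$, the form $\bigwedge_{\sigma\in I}dz_\sigma$ is not identically zero.
\end{lem}

\begin{dem}
The group $\Gamma$ is Zariski dense in $\mathbf H$. Indeed, it is dense in each factor of $\mathbf H_\C=\PGL_2^n$, and no two projections are conjugate, because the $\beta(u)$'s generate $F$. Goursat's lemma then applies.

Let $B_0\subset B$ be the subspace of elements of trace zero. The group $\Gamma$ acts on it by conjugation, preserving a lattice. For $\sigma\in S$, the map $z_\sigma$ endows $B_0\otimes_\sigma\R=\mathfrak{sl}_2(\R)$ with the usual Hodge structure, of type $(-1,1),(0,0),(1,-1)$. For $\sigma\notin S$, give $B_0\otimes_\sigma\R$ the type $(0,0)$. This is an integral variation of Hodge structure on $U$, polarised by the opposite of the trace form. Its Mumford--Tate groups lie in $\mathbf H$. The generic one contains the connected monodromy group \cite{An}, so it equals $\mathbf H$, and $\mathcal D=\HH^S$.

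If an orbit $\mathbf M(\R)h$ contains a Hodge generic point, then $h$ has Mumford--Tate group $\mathbf H$, and $\mathbf M$ is either trivial or equal to $\mathbf H$. Hence the period map is constant on every proper weak Mumford--Tate subvariety through a Hodge generic point.

Now suppose that $z_I:=(z_\sigma)_{\sigma\in I}$ has generic rank $r<d$. Choose a Hodge generic point $\xi\in\tilde U$, near which $z$ and $z_I$ have constant rank. Let $Z\subset U\times(\P^1)^S$ be the subvariety of codimension $d$, where the coordinates in $I$ equal $z_I(\xi)$. Near $\xi$, the fibre of $z_I$ has codimension $r$, so it lies in a component $E$ to which Theorem \ref{ThmAS} applies. It follows that $z$ is constant on this fibre. Its codimension is thus at least $d$, a contradiction.
\end{dem}

\section{Barriers.}\label{SecBarrier}

\noindent Keep the notation of section \ref{SecData}. In this section,
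\begin{center}
\textit{$Y\to U$ is a finite \'etale cover, and $Y$ is the complement of a hypersurface $D\subset\P^m$.}
\end{center}
Denote by $\Gamma_Y\subset\Gamma$ the image of $\pi(Y)$. Our aim is to bound $d$.

\subsection{Restriction to a line.}\hfill\\
Choose an affine chart $\A^m\subset\P^m$, whose hyperplane at infinity is not contained in $D$. By Lemma \ref{LemGenPos}, there are constant vector fields $\partial_1,\ldots,\partial_d$ on $\A^m$, such that none of the multivalued functions
\[g_I:=\det(\partial_jz_\sigma)_{1\leq j\leq d,\;\sigma\in I},\qquad I\subset S,\quad|I|=d,\]
vanishes identically. The functions
\[h_I:=\frac{|g_I|}{\prod_{\sigma\in I}\Im(z_\sigma)}\]
are single-valued on $Y\cap\A^m$.

Let $\ell\subset\A^m$ be a general line. It meets $D$ transversally, at smooth points of $D$, which we call \textit{punctures}. Its point at infinity is not in $D$. Along $\ell$, no $g_I$ vanishes identically, and $z$ is not constant. Identify $\ell$ with $\C$, and set $\ell^0:=\ell-D$. Near a puncture, $t$ denotes a local coordinate on $\ell$ that vanishes there.

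\begin{defi}
On $\ell^0$, denote by $\Phi$ the average of the functions $\log(h_I)$, and set
\[a:=\frac1{|S|}\sum_{\sigma\in S}\frac{|z_\sigma'|^2}{\Im(z_\sigma)^2}.\]
A puncture is a cusp if its monodromy $u$ is unipotent and non-trivial. It is elliptic if $u$ is non-trivial and of finite order. In that case, denote by $\alpha_\sigma\in\,]0,1[$ the number attached to $z_\sigma$ in Lemma \ref{LemLocal}, and by $\alpha$ the average of the $\alpha_\sigma$'s, for $\sigma\in S$.
\end{defi}

\noindent At an elliptic puncture, one has $\sigma(\beta(u))=4\sin^2(\pi\alpha_\sigma)$.

\begin{lem}\label{LemPhi}
One has $\Delta\Phi\geq da$, and $\Phi$ tends to $-\infty$ at infinity. Moreover:
\begin{enumerate}
\item Near a puncture with trivial monodromy, $\Phi$ is bounded above.
\item Near a cusp, $\Phi\leq-\log|t|+O(1)$.
\item Near an elliptic puncture, $\Phi\leq(d\alpha-1)\log|t|+O(1)$.
\end{enumerate}
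\end{lem}

\begin{dem}
Each $\log|g_I|$ is subharmonic, and each $\sigma$ belongs to a proportion $d/|S|$ of the sets $I$. The first claim thus follows from (\ref{EqLap}). The second one holds because the $\partial_j$'s extend to vector fields on $\P^m$, that vanish along the hyperplane at infinity.

For the rest, observe that $h_I$ does not change if $z_\sigma$ is composed with an element of $\PSL_2(\R)$. Apply Lemma \ref{LemLocal} to a neighbourhood of the puncture in $\P^m$. Item (1) is then clear. At a cusp, $\Im(z_\sigma)$ tends to $+\infty$, and $dz_\sigma$ has a logarithmic pole along $D$. A wedge product of logarithmic forms has at most a simple pole, whence (2). At an elliptic puncture, $\zeta(z_\sigma)$ tends to $0$, and its differential is the product of $t^{\alpha_\sigma}$ by a logarithmic form. Therefore
\[\log(h_I)\leq\Big(\sum_{\sigma\in I}\alpha_\sigma-1\Big)\log|t|+O(1).\]
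Averaging over $I$ gives (3).
\end{dem}

\begin{defi}
A barrier is a continuous function $\psi:\ell^0\to[-\infty,+\infty[$, bounded above and finite outside a discrete set, such that
\begin{enumerate}
\item $\Delta\psi\geq-da$,
\item $\Phi+\psi$ is bounded above near every puncture.
\end{enumerate}
\end{defi}

\begin{lem}\label{LemNoBarrier}
There is no barrier.
\end{lem}

\begin{dem}
If $\psi$ were one, $\Phi+\psi$ would extend to a subharmonic function on $\C$, tending to $-\infty$ at infinity. By the maximum principle, it would be identically $-\infty$. But it is finite outside a countable set.
\end{dem}

\noindent It remains to build a barrier, assuming that $d$ is large.

\subsection{When $\Gamma$ contains a unipotent element.}\hfill\\
The next proof follows \cite{BT1}. The disjointness of horoballs that it uses is Shimizu's lemma \cite{Sh}.

\begin{prop}\label{PropCusp}
If $\Gamma$ contains a non-trivial unipotent element, then $d\leq6$.
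\end{prop}

\begin{dem}
Here $B$ is split, so $S$ is the set of all $n$ embeddings of $F$. Assume $d\geq7$.

At an elliptic puncture, the non-zero algebraic integer $\beta(u)$ has norm $\geq1$. Hence
\[\prod_\sigma2\pi\alpha_\sigma\geq\prod_\sigma2\sin(\pi\alpha_\sigma)\geq1.\]
Comparing arithmetic and geometric means gives $\alpha\geq1/2\pi$. By Lemma \ref{LemPhi}, $\Phi$ is then bounded above near the puncture. Only the cusps need a correction.

For a unipotent element $u\neq1$ of $\Gamma$, and for $z\in\HH^S$, set
\[m_u(z):=\prod_\sigma\Big(2\sinh\frac{\dist(z_\sigma,\sigma(u)z_\sigma)}2\Big)^{1/n}.\]
If $\sigma(u)$ is the translation by $w$, the term in brackets equals $|w|/\Im(z_\sigma)$. Let $u'$ be another such element, that does not commute with $u$. For a given $\sigma$, conjugate so that
\[\sigma(u)=\begin{pmatrix}1&w\\0&1\end{pmatrix}\quad\mbox{ and }\quad\sigma(u')=\begin{pmatrix}1&0\\w'&1\end{pmatrix}.\]
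The product of the two corresponding terms is
\[|ww'|\,\frac{|z_\sigma|^2}{\Im(z_\sigma)^2}\geq|ww'|=|\sigma(\kappa(u,u'))|^{1/2}.\]
Since $\kappa(u,u')$ is a non-zero algebraic integer, $m_um_{u'}\geq1$ on $\HH^S$.

On the other hand, the unipotent elements of $\Gamma$ that commute with $u$ are, in a suitable $F$-rational coordinate, translations by elements $w$ of a finitely generated subgroup of $F$. Their functions $m$ are proportional to $|N_{F/\Q}(w)|^{1/n}$, so one of them is the smallest. Define
\[v:=\max\big(0,\ \sup_u(-\log m_u)\big).\]
By the above, $v$ is finite and $\Gamma$-invariant. It is continuous, because the functions $\log(m_u)$ are uniformly Lipschitz. Near a point where $v>0$, it equals $\frac1n\sum_\sigma\log\Im(z_\sigma)$ up to a constant, in suitable coordinates.

Regard $v$ as a function on $\ell^0$. By (\ref{EqLap}) and the Cauchy--Schwarz inequality,
\[\Delta v=-a\quad\mbox{ and }\quad|\nabla v|^2\leq a\qquad\mbox{ on }\{v>0\}.\]
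Near a cusp, Lemma \ref{LemLocal} gives
\[e^v\geq-\frac1{2\pi}\log|t|+O(1).\]

Choose a smooth function $\theta:[0,\infty[\,\to[0,1]$, vanishing near $0$, with $\int_0^\infty e^{-s}\theta(s)ds>\frac9{10}$. Let $\chi$ be the solution of
\[\chi''-\chi'=\theta,\qquad\chi(0)=\chi'(0)=0.\]
Then $\chi$ vanishes near $0$, the functions $\chi,\chi',\chi''$ are non-negative, and $\chi(s)\geq\frac9{10}e^s$ for large $s$. The function $\chi(v)$ is smooth on $\ell^0$, and
\[\Delta\chi(v)=\chi''(v)|\nabla v|^2-\chi'(v)a\leq\theta(v)a\leq a.\]
Set $\psi:=-d\chi(v)\leq0$. As $\frac9{10}d\geq6.3>2\pi$, one has $\psi\leq\log|t|+O(1)$ near each cusp. Thus $\psi$ is a barrier, contradicting Lemma \ref{LemNoBarrier}.
\end{dem}

\subsection{When it does not.}\hfill\\
In that case $S$ may be a small part of the set of embeddings, and all the $\alpha_\sigma$'s may be small. This is compensated by the fact that elliptic fixed points are then far apart.

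\begin{prop}\label{PropElliptic}
Assume that $\Gamma$ contains no non-trivial unipotent element, that $p\geq19$, and that the order of every torsion element of $\Gamma_Y$ is a power of $p$. Then $d<720$.
\end{prop}

\begin{dem}
Assume $d\geq720$. Set $s:=|S|$ and $x:=n/s$. There are no cusps.

\textit{Step 1: angles.} Consider an elliptic puncture, whose monodromy $u$ has order $e$. As $\sigma$ runs through all embeddings of $F$, the number $\sigma(\beta(u))$ runs through the values $4\sin^2(\pi j/e)$, for $0<j<e/2$ prime to $p$. Each is taken $2n/\varphi(e)$ times. For $\epsilon>0$, the number of $\sigma\in S$ with $\alpha_\sigma\leq\epsilon$ is thus at most $2n\epsilon e/\varphi(e)\leq3n\epsilon$. The $j$-th smallest $\alpha_\sigma$ is therefore at least $j/3n$, and
\begin{equation}\label{EqAngles}
\sum_{\sigma\in T}\alpha_\sigma\geq\frac{|T|^2}{6n}\qquad\mbox{ for all }T\subset S.
\end{equation}
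In particular $\alpha\geq1/6x$. If $x\leq120$, Lemma \ref{LemPhi} shows that $\psi:=0$ is a barrier. We may therefore assume $x>120$.

\textit{Step 2: distances.} Denote by $\Xi\subset\HH^S$ the set of fixed points of non-trivial torsion elements of $\Gamma_Y$. Let $\xi\neq\xi'$ be points of $\Xi$, fixed by $u$ and $u'$ respectively. Set $r_\sigma:=\dist(\xi_\sigma,\xi'_\sigma)$. Then
\[|\sigma(\kappa(u,u'))|=\tfrac14\,\sigma(\beta(u)\beta(u'))\sinh^2(r_\sigma)\qquad\mbox{ if }\sigma\in S,\]
\[|\sigma(\kappa(u,u'))|\leq\tfrac14\,\sigma(\beta(u)\beta(u'))\qquad\mbox{ if }\sigma\notin S.\]
To see this, diagonalise $\sigma(u)$ in $\mathbf{SU}(1,1)$, resp. in $\mathbf{SU}(2)$. The left side is then $\sigma(\beta(u))|b|^2$, where $b$ is an off-diagonal entry of $\sigma(u')$. One has $4|b|^2=\sigma(\beta(u'))\sinh^2(r_\sigma)$, resp. $4|b|^2\leq\sigma(\beta(u'))$.

Some $r_\sigma$ is positive, so the algebraic integer $\kappa(u,u')$ is not zero. If $u$ has order $e$, then, since $p\geq19$,
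\[N_{F/\Q}(\beta(u))=p^{2n/\varphi(e)}\leq p^{2n/(p-1)}\leq2^{n/2}.\]
The same bound holds for $u'$. Taking the product over all $\sigma$ gives $\prod_{\sigma\in S}\sinh^2(r_\sigma)\geq2^n$. Hence
\begin{equation}\label{EqFar}
\frac1s\sum_{\sigma\in S}r_\sigma\geq\frac{x\log2}2>\frac x3.
\end{equation}

\textit{Step 3: a potential at $\xi\in\Xi$.} Let $\zeta_\sigma$ be a disc coordinate at $\xi_\sigma$. On $\HH^S$, set
\[b_\sigma:=-\log(1-|\zeta_\sigma|^2),\qquad b:=\frac1s\sum_{\sigma\in S}b_\sigma,\qquad\Psi:=\max_{\emptyset\neq T\subset S}\ \frac{6n}{|T|^2}\sum_{\sigma\in T}\log|\zeta_\sigma|.\]
The function $\Psi$ is plurisubharmonic and negative. It is finite and continuous outside $\xi$. Set $R:=\frac x6-3>17$. We claim that
\begin{equation}\label{EqPsi}
\Psi>-\tfrac12\qquad\mbox{ on }\{b\geq R\}.
\end{equation}
Indeed, $\sum_{j=1}^sj^{-1/2}<2\sqrt s$. So if $b\geq R$, there is an index $j$, such that the $j$ largest $b_\sigma$'s are all at least $R\lambda/2$, where $\lambda:=\sqrt{s/j}\geq1$. Let $T$ be the corresponding set of $j$ embeddings. For $\sigma\in T$, one has $-\log|\zeta_\sigma|\leq e^{-b_\sigma}$. Therefore
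\[-\Psi\leq6x\lambda^2e^{-R\lambda/2}\leq6xe^{-R/2}\leq720\,e^{-17/2}<\tfrac12.\]

Choose a smooth function $\eta:\R\to[0,1]$, equal to $0$ on $]-\infty,R]$ and to $1$ on $[R+1,\infty[$, with $|\eta'|+|\eta''|\leq20$. Define
\[\psi_\xi:=\begin{cases}\Psi+1&\mbox{ on }\{b\leq R\},\\ \max(\Psi+1-2\eta(b),\,0)&\mbox{ on }\{b\geq R\}.\end{cases}\]
By (\ref{EqPsi}), this function equals $\Psi+1-2\eta(b)$ on a neighbourhood of $\{b\leq R\}$. It vanishes on $\{b\geq R+1\}$. After pull-back by the period map along $\ell^0$, one has $\Delta b=a$ and $|\nabla b|^2\leq a$. Hence $\Delta\psi_\xi\geq-40a$.

\textit{Step 4: the barrier.} One has $\dist(z_\sigma,\xi_\sigma)\leq b_\sigma+2\log2$. On the support of $\psi_\xi$, the average of these distances is thus at most $\frac x6-\frac12$. By (\ref{EqFar}), these supports are pairwise disjoint, and form a locally finite family. The function
\[\psi:=\sum_{\xi\in\Xi}\psi_\xi\]
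is $\Gamma_Y$-invariant. It defines a function on $\ell^0$, with $\psi\leq1$ and $\Delta\psi\geq-40a$. That function is finite outside a discrete set, because $z$ is not constant along $\ell$.

At an elliptic puncture, $z$ tends to a point $\xi\in\Xi$, and $\log|\zeta_\sigma|\leq\alpha_\sigma\log|t|+O(1)$ by Lemma \ref{LemLocal}. By (\ref{EqAngles}), $\psi\leq\log|t|+O(1)$ there. Thus $\psi$ is a barrier, contradicting Lemma \ref{LemNoBarrier}.
\end{dem}

\section{The generic local system.}\label{SecGeneric}

\noindent Let $G=\SL_2(k)$, $V$ and $X$ be as in Theorem B, with $q\geq7$. Assume that the tautological representation has a lift, on a dense open subset $U\subset X$. Denote by $Y\subset V$ the preimage of $U$.

Shrinking $U$, we may assume that $Y$ is the complement in $V$ of the zero locus of a polynomial $P$. By Lemma \ref{LemTwist}, we may also assume that a twist $\rho$ of the lift has values in $\SL_2(\C)$. Curves dominated by $Y$ are rational. By Lemma \ref{LemCompress}, Theorem \ref{ThmCS} applies to $\rho$, and we are in the setting of section \ref{SecBarrier}.

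Denote by $N\simeq(\Z/p)^f$ the subgroup of upper unipotent matrices in $G$.

\begin{lem}\label{LemLarge}
One has $d\geq f$. If $q$ exceeds some absolute constant, then $d\geq720$.
\end{lem}

\begin{dem}
By Lemmas \ref{LemDimd} and \ref{LemCompress}, there is a $G$-equivariant dominant rational map $V\dashrightarrow Z'$, where $\dim(Z')\leq d$ and $\PSL_2(k)$ acts faithfully on $Z'$. The group $N$ acts faithfully on both $V$ and $Z'$. Its essential dimension over $\C$ is $f$ (\cite{BR}, Theorem 6.1), so $d\geq f$.

The variety $Z'$ is unirational. By \cite{PS} and \cite{Bi}, there is a constant $J$ with the following property: every finite group that acts faithfully and birationally on a rationally connected complex variety of dimension $<720$ has a normal abelian subgroup of index $\leq J$. As $\PSL_2(k)$ is simple and non-abelian, $d<720$ forces $|\PSL_2(k)|\leq J$.
\end{dem}

\begin{lem}\label{LemUnip}
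If $f\geq2$, then $\Gamma$ contains a non-trivial unipotent element.
\end{lem}

\begin{dem}
Choose coordinates $x_1,\ldots,x_m$ on $V$, in which $N$ acts diagonally. There is a non-empty open convex cone $\mathcal C\subset\R_{>0}^m$ of weights, for all of which one and the same monomial of $P$ has strictly smallest weight. Pick $w\in\mathcal C$, and set $\epsilon_j:=\epsilon^{w_j}$, for a small $\epsilon>0$. On the compact torus
\[T:=\{|x_1|=\epsilon_1,\ldots,|x_m|=\epsilon_m\},\]
that monomial dominates the sum of the absolute values of the other ones, so $T\subset Y$. The fundamental group of $T/N$ is the lattice
\[L:=\{\nu\in\Q^m,\ (e^{2\pi i\nu_1},\ldots,e^{2\pi i\nu_m})\in N\}.\]
The composite $L\to\pi(U)\to G$ has image $N$.

For $\nu\in L\cap\mathcal C$, the formula
\[t\longmapsto(\epsilon_1t^{\nu_1},\ldots,\epsilon_mt^{\nu_m})\]
defines a morphism $\A^1\to V/G$. It sends $\{0<|t|\leq1\}$ into $U$, because the same monomial still dominates. It sends the unit circle to the loop $\nu$. By item (1) of Theorem \ref{ThmCS}, $P\rho(\nu)$ is unipotent or of finite order.

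These elements $\nu$ generate $L$. If all of them had finite order under $P\rho$, then $\rho(L)$ would be a finite abelian subgroup of $\SL_2(\C)$, hence cyclic. This is impossible, since $N$ is a quotient of $P\rho(L)$.
\end{dem}

\subsection{Proof of Theorem B.}\hfill\\
Assume first that $f\geq7$. By Lemma \ref{LemUnip} and Proposition \ref{PropCusp}, one has $d\leq6$. This contradicts Lemma \ref{LemLarge}.

Assume now that $q\geq19$ is large enough to ensure $d\geq720$, in Lemma \ref{LemLarge}. By Proposition \ref{PropCusp}, $\Gamma$ contains no non-trivial unipotent element. On $\pi(Y)$, the original lift is trivial modulo $\mathfrak m$. For a torsion element of $\Gamma_Y$, the ratio of the two eigenvalues is thus a root of unity congruent to $1$ modulo $\mathfrak m$, so its order is a power of $p$. Proposition \ref{PropElliptic} then gives $d<720$, a contradiction.\hfill$\square$

\begin{rem}
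In Theorems A and B, the representation becomes reducible on the cover of degree $q+1$ that parametrises lines in $k^2$. By Kummer theory, it lifts to $\W(k)$ on a dense open subset of that cover. So, for local systems, the stable lifting theorem of \cite{DCF} cannot be improved to a lifting theorem in characteristic zero.
\end{rem}

\begin{rem}\label{RemOpen}
Let $X$ be as in Theorem B, and let $U\subset X$ be a dense open subset. Since $\pi(U)$ is finitely generated, the tautological representation has finitely many lifts to $\GL_2(\W_r(k))$ on $U$, for each $r$. By Theorem B and compactness, it has none once $r$ exceeds some bound $r(U)$. Our method gives no bound independent of $U$.
\end{rem}

\end{document}
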